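\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Result}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{How Far Can One Go Beyond the Minimal Composite Higgs Model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Once the Higgs sector of a composite model is extended, a custodial $SO(4)$ no longer guarantees that $\rho=1$. I find all compact cosets, of any dimension and made of Higgs doublets and weak singlets, for which $\rho=1$ at tree level whatever the vacuum and the decay constants. For a simple group there are three infinite families and seven exceptional cosets, and the general solution is built from these. Two of them have $\rho=1$ although a generic vacuum preserves no custodial subgroup. The classification extends to models with leptoquarks or other coloured Goldstone bosons.
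\end{abstract}

\section{Introduction}

If the Higgs is a pseudo-Nambu-Goldstone boson (PNGB) of a strong sector that breaks $G$ to $H$, the masses of the $W$ and $Z$ are fixed by the geometry of $G/H$. They have no general reason to obey $\rho\equiv m_W^2/(m_Z^2\cos^2\theta_W)=1$. Even if only doublets get vevs, the curvature of $G/H$ typically shifts $\rho$ by an amount of order $v^2/f^2$, where $f$ is a decay constant. Hiding this shift takes a tuning of $v^2/f^2$ to a few parts in a thousand~\cite{Mrazek}. The usual remedy is a custodial symmetry~\cite{SSVZ}, as in the minimal model, $SO(5)/SO(4)$~\cite{ACP}.

Gripaios~\cite{Moriond} described two ways to go beyond that model: one may extend the Higgs sector~\cite{GPRS}, or add composite leptoquarks~\cite{LQ}. For the first, he compared the breakings of $SO(6)$ to $SO(4)$, to $SO(4)\times SO(2)$ and to $SO(5)$. All three contain the custodial $SO(4)$, but only the last protects $\rho$ in a generic vacuum. The other two have a second doublet, whose vev need not line up with that of the first.

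One might conclude that extra doublets are always dangerous, but there are counterexamples. Katz, Nelson and Walker gave a two-doublet model with $\rho=1$ based on $SU(6)/Sp(6)$~\cite{KNW}. Mrazek {\em et al.}~\cite{Mrazek} tabulated the smallest custodial cosets, including $SO(7)/G_2$. They showed that $Sp(6)/Sp(4)\times SU(2)$ is protected by an extended custodial symmetry, which rotates the two doublets independently. Bertuzzo {\em et al.}~\cite{Bertuzzo} surveyed two-doublet cosets and added $SO(9)/SO(8)$. More recently, Chala and Fonseca~\cite{CF} enumerated the 642 composite Higgs models with at most thirteen Goldstone bosons that meet some mild phenomenological conditions. To my knowledge, however, the protection of $\rho$ in an arbitrary vacuum has only been examined coset by coset.

Here I settle the question for every compact coset whose colourless PNGBs are Higgs doublets and weak singlets. There is no bound on the dimension. Nor do I assume that $G$ is simple, that $G/H$ is a symmetric space, or that $H$ contains $SO(4)$. The answer is in Table~\ref{tab} and Result~\ref{r2}.

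The idea is as follows. Changing the vacuum is the same as conjugating the electroweak generators by an element of $G$. The gauge boson masses are analytic in that element, so we may let it be complex. The condition $\rho=1$ then says that the quadratic form defining the Lagrangian vanishes on every conjugate of the weak isospin raising operator. This is a condition on a nilpotent orbit, and it can be solved by counting roots.

The pairs of groups that emerge have been met before in mathematics, in Brylinski and Kostant's theory of shared nilpotent orbits~\cite{BK} (an omission in their list was found in refs.~\cite{FJLS,Pan}). In particular, Panyushev~\cite{Pan} classified the reductive subgroups that have a dense orbit in the minimal nilpotent orbit of a simple Lie algebra. A dense orbit forces all homogeneous invariants of positive degree to vanish there. Physics will give us only the vanishing of a single quadratic invariant. This is a weaker condition, so I give a separate proof that does not use those classifications.

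\section{Extended Higgs Sectors}

Let $G$ be compact and connected, and let $H$ be a closed subgroup containing the electroweak group, with Hermitian generators $T_a$ and $Y$. No further electroweak gauge fields are present. Write $\g$ and $\h$ for the complexified Lie algebras; reductive subalgebras and Cartan subalgebras are always taken to be closed under $\dagger$. Choose an invariant symmetric bilinear form $B$ on $\g$ with $|x|^2\equiv B(x^\dagger,x)>0$ for $x\neq0$. Let $\pi$ be the orthogonal projection onto $\h$. The PNGBs span $\m=\h^\perp$, and throughout this section I assume that
\begin{equation}\label{content}
\m \text{ consists of weak doublets with } Y=\pm\tfrac12 \text{ (at least one) and weak singlets.}
\end{equation}
The singlets may have any hypercharge.

The general two-derivative Lagrangian~\cite{CCWZ} is $\frac12 q(iU^{-1}D_\mu U,\,iU^{-1}D^\mu U)$, with $U\in G$. Here $q$ is an $H$-invariant symmetric form on $\g$, with kernel $\h$, such that $q(x^\dagger,x)>0$ for $x\notin\h$. Its free parameters are the decay constants. I call $q$ \emph{normal} if $q(x,y)=B(x,y)-B(\pi x,\pi y)$ for some choice of $B$. Up to gauge couplings, the mass matrix of the $SU(2)_L$ bosons in the vacuum $U$ is
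\begin{equation}
M_{ab}=q(U^{-1}T_aU,\,U^{-1}T_bU).
\end{equation}
If the vacuum preserves electric charge, then $M=\mathrm{diag}(M_{11},M_{11},M_{33})$ and $\rho=M_{11}/M_{33}$. I call $q$ \emph{safe} if $M_{11}=M_{33}$ in every such vacuum.

The first result says that safety is decided at order $v^2/f^2$. Put $T_\pm=T_1\pm iT_2$, and let $\cO$ be the orbit of $T_+$ under conjugation by the complexified group $G_{\mathbb C}$.

\begin{result}\label{r1}
The following are equivalent.
(a) For every neutral Hermitian $X\in\m$ lying in the doublets, $\rho=1+o(t^2)$ along $U=e^{itX}$.
(b) $q$ is safe.
(c) $q(x,x)=0$ for all $x\in\cO$.
\end{result}

To prove this, consider the holomorphic function $F(g)=q(gT_+g^{-1},gT_+g^{-1})$ on $G_{\mathbb C}$. Statement (c) says that $F=0$. Choose $s\in SU(2)_L$ with $sT_+s^{-1}=T_3+iT_1$. In a charge-preserving vacuum,
\begin{equation}\label{split}
M_{33}-M_{11}=F(U^{-1}s)=F(s^{-1}U^{-1}s).
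\end{equation}
So (c) implies (b), which clearly implies (a).

For the remaining implication, grade $\g$ by the eigenvalue of $\ad\,2T_3$, which I call the degree. By eq.~\ref{content}, $\m=\m_{-1}\oplus\m_0\oplus\m_1$, and $T_+$ commutes with $\m_0\oplus\m_1$. Write $W=\m_{-1}$. Then
\begin{equation}\label{chart}
F(e^ue^xe^y)=F(e^x)\equiv P(x)\qquad\text{for } u\in\h,\quad x\in W,\quad y\in\m_0\oplus\m_1 .
\end{equation}
Such products fill a neighbourhood of the identity, so $F=0$ if and only if $P=0$. Since $q$ pairs only opposite degrees, $P$ is a homogeneous quartic:
\begin{equation}\label{quartic}
P(x)=\tfrac13\,q(\ad_xT_+,\ad_x^3T_+)+\tfrac14\,q(\ad_x^2T_+,\ad_x^2T_+).
\end{equation}
For the same reason, if $x\in\m_{-1}$ and $y\in\m_1$, each term of $F(e^{x+y})$ has four more powers of $x$ than of $y$. Hence $F(e^{t(x+y)})=t^4P(x)+O(t^6)$.

Now split $W=W_+\oplus W_-$ by the sign of $Y$. A neutral Hermitian doublet direction is $X=x+x^\dagger$ with $x\in W_+$. Put $\tilde x=[T_-,x^\dagger]\in W_-$. The degree $-1$ part of $s^{-1}Xs$ is $c_1x+c_2\tilde x$, where $c_1$ and $c_2$ are entries of the $2\times2$ matrix $s^{-1}$ and have modulus $1/\sqrt2$. Hypercharge invariance makes $P$ quadratic in each of $W_\pm$, so eq.~\ref{split} gives
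\begin{equation}\label{lead}
M_{33}-M_{11}=c_1^2c_2^2\,t^4P(x+\tilde x)+O(t^6).
\end{equation}
To leading order, $M_{33}$ is a positive multiple of $t^2$. Thus (a) says that $P(x+\tilde x)=0$ for all $x\in W_+$. But $x\mapsto\tilde x$ is an antilinear bijection from $W_+$ to $W_-$, so the vectors $x+\tilde x$ make up a real form of $W$. A polynomial vanishing there is zero. So $P=0$, which proves (c).

\medskip
We can now ask which cosets are safe without any tuning of decay constants. An ideal of $\g$ contained in $\h$, such as the usual $U(1)_X$, acts trivially on $G/H$, and I discard all such ideals.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|}
\hline
 & $G/H$ & Higgs doublets & real weak singlets & $C$\\
\hline
1 & $SO(n+1)/SO(n)$, $n\geq5$ & $k$, with $4\leq4k\leq n$ & $n-4k$ & $Sp(2k)$\\
2 & $SU(2n)/Sp(2n)$, $n\geq3$ & $n-1$ & $(n-1)(2n-3)$ & $Sp(2n-2)$\\
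3 & $Sp(2n)/\prod_{j=1}^pSp(2n_j)$ & $n-n_1$ & $4\sum_{i<j}n_in_j-4(n-n_1)$ & $\prod_{j\geq2}Sp(2n_j)$\\
4 & $Spin(7)/G_2$ & 1 & 3 & $Sp(2)$\\
5 & $Spin(9)/Spin(7)$ & 2 & 7 & $Sp(2)^2$\\
6 & $F_4/Spin(9)$ & 2 & 8 & $Sp(4)$\\
7 & $F_4/Spin(8)$ & 3 & 12 & $Sp(2)^3$\\
8 & $E_6/F_4$ & 3 & 14 & $Sp(6)$\\
9 & $G_2/SU(3)$ & 1 & 2 & none\\
10 & $Spin(8)/G_2$ & 2 & 6 & none\\
\hline
\end{tabular}
\caption{The safe cosets with $G$ simple, up to local isomorphism; $Sp(2)=SU(2)$. In row 1, $SU(2)_L$ acts on $\mathbb{R}^n$ as $k$ Higgs doublets plus singlets. In all other rows it is the $SU(2)$ of a long root of $H$. In row 3, $p\geq2$, $\sum_jn_j=n$ and $SU(2)_L\subset Sp(2n_1)$; the minimal model has $n=2$. In row 5 the embedding is spinorial, so $\m=\mathbf7\oplus\mathbf8$. The subgroup $C\subset H$ commutes with $SU(2)_L$, and $W$ is the sum of the defining representations of its factors.}
\label{tab}
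\end{table}

\begin{result}\label{r2}
The following are equivalent.
(a) Some normal $q$ is safe.
(b) Every $q$ is safe.
(c) There are entries $(\g_i,\h_i)$ of Table~\ref{tab} and a further pair $\h'\subset\g'$, possibly zero, such that
\begin{equation}\label{general}
\g=\g'\oplus\bigoplus_i\g_i,\qquad \h=\h'\oplus\bigoplus_i\{x+\phi_i(x):x\in\h_i\}.
\end{equation}
Here $SU(2)_L$ is embedded in each $\g_i$ as in the table and has no component in $\g'$. The $\phi_i:\h_i\to\g'$ are homomorphisms whose images commute with one another and with $\h'$. They vanish except possibly on the factors $\spl(2n_j)$, $j\geq2$, of row 3.
\end{result}

In particular, for simple $G$ the table is the whole answer. That (b) implies (a) is trivial. I first show that (c) implies (b), and then, in several steps, that (a) implies (c).

\step{The listed cosets are safe.}
The quartic $P$ is invariant under the complexification of any connected subgroup of $H$ that commutes with $SU(2)_L$. In rows 1--8, take the group $C$ of the table. Its action on $W$ is evident in rows 1--3, where $\m$ is the vector, the traceless antisymmetric tensor, and the sum of the bifundamentals, respectively. In rows 4--8 it follows from these branchings of $\m$, in which $SU(2)_L$ comes first:
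\begin{align*}
G_2\supset SU(2)^2&:\quad \mathbf7=(2,2)+(1,3),\\
Spin(7)\supset SU(2)^3&:\quad \mathbf7+\mathbf8=(2,2,1)+(2,1,2)+(1,1,3)+(1,2,2),\\
Spin(9)\supset SU(2)^2\times Sp(4)&:\quad \mathbf{16}=(2,1,4)+(1,2,4),\\
Spin(8)\supset SU(2)^4&:\quad \mathbf8_v+\mathbf8_s+\mathbf8_c=(2,2,1,1)+(2,1,2,1)+(2,1,1,2)+\text{weak singlets},\\
F_4\supset SU(2)\times Sp(6)&:\quad \mathbf{26}=(2,6)+(1,14).
\end{align*}
A complex symplectic group is transitive on the non-zero vectors of its defining representation. So $C_{\mathbb C}$ has a dense orbit in $W$, and $P$ is constant, hence zero.

In row 9, $\m=\mathbf3\oplus\overline{\mathbf3}$ has just one invariant symmetric form up to scale. The metric is therefore that of the round sphere in $\mathbb{R}^7$, on which $SU(2)_L$ acts as one Higgs doublet plus singlets. The mass matrix is that of row 1 with $n=6$.

In row 10, $\m=\mathbf7\otimes\mathbb{C}^2$, so the invariant forms correspond to quadratic forms on $\mathbb{C}^2$. The algebra of $G_2$ lies in three different $\so(7)$ subalgebras of $\so(8)$, permuted by triality, and these define three different lines in $\mathbb{C}^2$. The normal form of each $\so(8)/\so(7)$ corresponds to the square of a linear function vanishing on that line. Three such squares span all quadratic forms on $\mathbb{C}^2$. Each of the three forms vanishes on $\cO$, by row 1 with $n=7$ and $k=1$, so every $q$ does.

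Finally, consider eq.~\ref{general}. A factor from any row other than 3 splits off as a direct summand of the pair $(\g,\h)$. Its PNGBs contain no $\h_i$ singlet, while $\h_i$ acts trivially on all the other PNGBs. So $q$ splits too, and the factor contributes nothing to $P$. On what remains of $W$, the groups $C$ of the row 3 factors act independently, and again there is a dense orbit. This proves (b).

\step{Reduction to a simple algebra.}
Now suppose that a normal $q$ is safe. Let $\g_i$ be the simple ideals in which $T_+$ has a non-zero component, and let $\g'$ be the complementary ideal. Each component has degree 2 and so lies in $\h$. Hence $\h$ contains the projection $\su(2)_i$ of the weak algebra to each $\g_i$.

The orbit $\cO$ is a product of nilpotent orbits $\cO_i$. Each $\cO_i$ is invariant under rescaling, spans $\g_i$, and has $B(x,x)=0$. Result~\ref{r1} therefore gives
\begin{equation}
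B(\pi x,\pi x)=0\ \text{ on }\cO_i,\qquad B(\pi\g_i,\pi\g_j)=0\ \text{ for }i\neq j .
\end{equation}
The subspace $\pi\g_i$ is an ideal of $\h$, namely the orthogonal complement of the kernel of the projection $\h\to\g_i$. It maps isomorphically onto the image $\h_i$ of that projection. By the second condition it lies in $\g_i\oplus\g'$, so it is the graph of a homomorphism $\phi_i:\h_i\to\g'$. This gives the decomposition in eq.~\ref{general}, with $\h'=\h\cap\g'$.

Each $\phi_i$ vanishes on $\su(2)_i$, and so on the ideal of $\h_i$ that it generates. Thus $\h_i\neq\g_i$, since otherwise $\g_i\subset\h$. The restriction on $\phi_i$ in Result~\ref{r2} also follows, once we know that $(\g_i,\h_i)$ is in the table. Lastly, $\g_i/\h_i$ is a quotient of $\g/\h$ and so obeys eq.~\ref{content}.

I now drop the index $i$, and let $\pi$ and $\m$ refer to the new pair. We have a simple $\g$ and a proper subalgebra $\h$ obeying eq.~\ref{content}. The old $B(\pi x,\pi y)$ supplies an $\h$-invariant symmetric form $b$ on $\g$, which has kernel $\m$, is positive on $\h$, and satisfies $b(x,x)=0$ on $\cO$.

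\step{Long roots.}
The closure of any non-zero nilpotent orbit of a simple algebra contains the orbit of the long root vectors~\cite[Thm.~4.3.3]{CM}. So $b(x,x)$ vanishes on the nilpotent elements of every long-root $\su(2)$ in $\g$. Those elements form the null cone of $B$ in that three-dimensional algebra. It follows that
\begin{equation}\label{round}
b \text{ is proportional to } B \text{ on every long-root } \su(2).
\end{equation}
In particular, $\pi$ is either injective or zero on each of them.

At least one of them lies in $\h$. Indeed, if we choose positive roots so that $T_3$ is dominant, the root vector $e_\theta$ of the highest root has degree at least 2, and so lies in $\h$. Now take a Cartan subalgebra $\fs$ of $\h$ containing the coroot of $\theta$, and a Cartan subalgebra $\ft\supset\fs$ of $\g$. The vector $e_\theta$ is still a long root vector, since it spans the eigenspace of its coroot with eigenvalue 2.

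Use $B$ to identify roots with elements of $\ft$, and normalize it so that long roots have $|\alpha|^2=2$. Since $\pi\ft$ commutes with $\fs$, we have $\pi\ft=\fs$, and $\bar\alpha\equiv\pi\alpha$ is the restriction of $\alpha$ to $\fs$. I write $e_\alpha$ and $E_\beta$ for unit root vectors of $\g$ and $\h$.

\step{Symplectic algebras.}
Let $\g=\spl(V)\simeq\mathrm{Sym}^2V$, which includes $\so(5)$. Write $\omega$ for the symplectic form and $J$ for the quaternionic structure. For each $v\neq0$, the elements $v^2$, $v\cdot Jv$ and $(Jv)^2$ span a long-root $\su(2)$.

Suppose that $v$ has weight $\lambda\neq0$ under $\fs$. For $z\in\fs$ we have $B(z,v\cdot Jv)\propto\lambda(z)\,\omega(v,Jv)$, so $\pi(v\cdot Jv)\neq0$. By eq.~\ref{round}, $\pi(v^2)\neq0$, and so $2\lambda$ is a root of $\h$. Moreover, $v\mapsto\pi(v^2)$ is a quadratic map from the weight space to the line $\mathbb{C}E_{2\lambda}$ that vanishes only at the origin. The weight space must then be one-dimensional.

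Half of a root is an integral weight only for the long roots of $\spl(2r)$, $r\geq1$. Each non-trivial irreducible summand of $V$ is therefore the defining representation of a symplectic ideal of $\h$, and none occurs twice. Since $\h$ acts faithfully, we have an $\omega$-orthogonal decomposition
\begin{equation}
V=V_0\oplus V_1\oplus\dots\oplus V_p,\qquad \h=\bigoplus_{j\geq1}\spl(V_j),\qquad \m=\mathrm{Sym}^2V_0\oplus\bigoplus_{0\leq i<j}V_i\otimes V_j .
\end{equation}
At least two summands of $V$ are non-zero. By eq.~\ref{content}, $SU(2)_L$ acts on only one of them, say $V_1$, and there as $k$ doublets plus singlets. So $T_+=v_1^2+\dots+v_k^2$, with the $v_i$ independent and mutually $\omega$-orthogonal.

Suppose that $k\geq2$. By Witt's theorem, the closure of $\cO$ contains $x=u_1^2+u_2^2$ for any independent $u_1,u_2$ with $\omega(u_1,u_2)=0$. Take $u_1=a+a'$ and $u_2=c-c'$, with $a,c$ in $V_1$, with $a',c'$ in another summand, and with $\omega(a,c)=\omega(a',c')=1$. Then $b(x,x)=2(b_1+b')B(a^2,c^2)$, where $b_1>0$ and $b'\geq0$ are the ratios $b/B$ on the two symplectic algebras. This is not zero, so $k=1$.

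It follows that $Y$ vanishes on the doublet in $V_1$. If $V_0$ were non-zero, $\m$ would contain doublets with $Y=0$. Hence $V_0=0$ and we have row 3.

\step{The other algebras.}
For any other simple $\g$, the long roots form an irreducible, simply-laced root system $\Lambda$. Together with $\ft$, their root vectors span a simple subalgebra $\fl$. We have $\fl=\g$ if $\g$ is simply laced, and $\fl=D_n,D_4,A_2$ for $\g=B_n\ (n\geq3),F_4,G_2$, respectively.

The long roots that are not orthogonal to $\theta$ span $\ft$. This is because their span is preserved by every reflection of $\Lambda$: a root of $\Lambda$ either belongs to the set, or is orthogonal to $\theta$, in which case its reflection permutes the set. For such a root $\alpha$ we have $\bar\alpha\neq0$, so $\pi e_\alpha\neq0$ by eq.~\ref{round}. Thus $\bar\alpha$ is a root of $\h$ that is not orthogonal to $\theta$. These roots span $\fs$, so $\h$ is simple.

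Then $b(x,y)$ is a multiple of $B(\pi x,\pi y)$, and eq.~\ref{round} becomes
\begin{equation}\label{key}
|\pi e_\alpha|^2=\tfrac12|\bar\alpha|^2\qquad\text{for all }\alpha\in\Lambda .
\end{equation}

If $\fs=\ft$, this says that $\fl\subset\h$. For $\g=B_n$, $G_2$ and $F_4$, the quotient $\g/\fl$ is the vector, $\mathbf3+\overline{\mathbf3}$ and $\mathbf8_v+\mathbf8_s+\mathbf8_c$, respectively. In the last case any two summands generate the third. So $(\g,\h)$ is $(B_n,D_n)$, $(G_2,A_2)$, $(F_4,D_4)$ or $(F_4,B_4)$.

From now on, let $\fs\neq\ft$. Then $\h$ is not simply laced. Otherwise every root in our spanning set would have $|\bar\alpha|^2=2$, and so would lie in $\fs$. Let $r$ be the rank of $\h$, and let $\cox$ denote the Coxeter number, which is the number of roots divided by the rank. Sum eq.~\ref{key} over $\Lambda$, using the identity $\sum_{\alpha\in\Lambda}B(\alpha,z)^2=2\cox(\fl)B(z,z)$ for $z\in\ft$. The result is
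\begin{equation}\label{cox}
r\,\cox(\fl)=\sum_\beta\sum_{\alpha\in\Lambda}|B(E_\beta^\dagger,e_\alpha)|^2\ \leq\ \sum_\beta 1=r\,\cox(\h),
\end{equation}
where $\beta$ runs over the roots of $\h$. Equality holds if and only if $\h\subset\fl$. There are three cases.

\smallskip
(i) \emph{$\g$ is simply laced.} Then $\cox(\g)=\cox(\h)$. By eq.~\ref{key}, each non-zero weight $\beta$ of $\fs$ in $\g$ is a root of $\h$. Summing eq.~\ref{key} over the $\alpha$ with $\bar\alpha=\beta$ shows that its multiplicity is $2/|\beta|^2$. Let $d=2$ or $3$ be the ratio of squared root lengths in $\h$. The non-zero weights of $\m$ are then the short roots of $\h$, each taken $d-1$ times. So
\begin{equation}
\m=(d-1)V_s\oplus\fc ,
\end{equation}
where $V_s$ is the (orthogonal) representation whose highest weight is a short root, and $\fc$ is the centralizer of $\h$.

The action of $\fc$ on $(d-1)V_s$ gives a homomorphism $\fc\to\so(d-1)$. Its kernel is a proper ideal of $\g$, hence zero. So $\fc=0$ if $d=2$. If $\h=G_2$, then $\dim\g$ is 28 or 29. It must be divisible by $\cox(\g)+1=7$, so again $\fc=0$. The rank of $\g$ is $\dim\g/(\cox+1)$, and a simply-laced algebra is fixed by its rank and Coxeter number. This gives
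\begin{center}
\begin{tabular}{c|cccc}
$\h$ & $B_r$ & $C_r$ & $F_4$ & $G_2$\\
\hline
$\dim V_s$ & $2r+1$ & $(2r+1)(r-1)$ & 26 & 7\\
$\cox$ & $2r$ & $2r$ & 12 & 6\\
rank of $\g$ & $r+1$ & $2r-1$ & 6 & 4\\
$\g$ & $D_{r+1}$ & $A_{2r-1}$ & $E_6$ & $D_4$
\end{tabular}
\end{center}
In the first three columns the antisymmetric square of $V_s$ does not contain $V_s$. The pair is therefore symmetric, and by Cartan's classification~\cite{Helgason} the embedding is the standard one, up to an automorphism of $\g$. In the last column the embedding is fixed by $\mathbf8=\mathbf7+\mathbf1$.

\smallskip
(ii) \emph{$\g$ is not simply laced and $\cox(\fl)<\cox(\h)$.} Since $\h$ has rank at least two, $\g$ is $B_n$ or $F_4$; the same holds in case (iii). For $\g=F_4$ we have $\cox(\fl)=6$, which no simple algebra of rank at most three exceeds. For $\g=B_n$ we have $\cox(\fl)=2n-2$, which excludes $B_r$ and $C_r$ with $r<n$. The choice $\h=F_4$ would need $n\leq6$, but $F_4$ has no non-trivial representation of dimension at most 13. The choice $\h=G_2$ needs $n=3$. This leaves $(B_3,G_2)$.

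\smallskip
(iii) \emph{$\g$ is not simply laced and $\cox(\fl)=\cox(\h)$.} Now $\h\subset\fl$ for \emph{every} choice of $\ft\supset\fs$. I claim that no short root $\sigma$ of $\g$ has $\bar\sigma=0$.

If one did, each element $u$ of its $SU(2)$ would fix $\fs$. Applying eq.~\ref{cox} to $u\ft u^{-1}$ would give $\h\subset u\fl u^{-1}$, and so $[e_{\pm\sigma},\h]\subset\fl$. But $[e_{\pm\sigma},\fl]\subset\fl^\perp$, so $e_{\pm\sigma}$ would commute with $\h$. Our spanning set contains a root $\alpha$ that is not orthogonal to $\sigma$, and we may choose the sign of $\sigma$ so that $\alpha+\sigma$ is a root. By eq.~\ref{key}, $E_{\bar\alpha}$ has a non-zero component along $e_\alpha$. Then $[e_\sigma,E_{\bar\alpha}]\neq0$, a contradiction.

So $\g/\fl$ has no zero weight under $\h$. The argument of case (i) applies to the pair $(\fl,\h)$, which must be $(D_n,B_{n-1})$ or $(D_4,G_2)$. Every $\mathbf8$ of $D_4$ has a zero weight under $G_2$. One of the three has a zero weight under any $B_3$, which excludes $\g=F_4$. For $\g=B_n$, the vector of $D_n$ has a zero weight under $B_{n-1}$, unless $n=4$ and the embedding is spinorial. This leaves row 5.

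\step{The embedding of $SU(2)_L$.}
We have now found exactly the pairs in the table. It remains to locate $SU(2)_L$, which is determined up to conjugacy by $T_3$~\cite[Ch.~3]{CM}. Row 3 has been done, and in row 1 the statement is just eq.~\ref{content}. In the other rows, take $2T_3$ to be dominant in $\h$. Every weight of $\m$ must take on it the value $0$ or $\pm1$.

For $\h=G_2$ and $F_4$, the highest weight of $\m$ has coefficients $(2,1)$ and $(1,2,3,2)$ on the simple roots. Only one coefficient is 1, so there is only one non-zero solution, namely the long coroot. For $\h=\su(3)$ we need $\mathbf3=\mathbf2+\mathbf1$.

For the remaining algebras, let $a_1\geq a_2\geq\dots\geq0$ be the moduli of the standard coordinates of $2T_3$, which are integers. Row 2 requires $a_1+a_2=1$. Rows 5 and 7 require $a_1\leq1$ and $\sum_ia_i=2$. In each case we get the long coroot. Row 6 requires only $\sum_ia_i=2$, which also allows $(2,0,0,0)$. That is the coroot of a short root of $F_4$, so $\cO$ would contain all the short root vectors, and $b$ would be proportional to $B$ on each short-root $\su(2)$. This fails for a short root outside $\so(9)$, whose coroot is in $\h$ and whose root vector is in $\m$. The proof of Result~\ref{r2} is complete.

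\medskip
Several consequences follow. First, $P$ is linear in $q$. So for a coset that is not of the form in Result~\ref{r2}, the safe Lagrangians lie in a proper linear subspace, and can be reached, if at all, only by tuning decay constants. (The round metric on $SU(3)/SU(2)\simeq S^5$ is an example.) For any other Lagrangian, eq.~\ref{lead} shows that $\rho-1$ is of order $v^2/f^2$ in a dense open set of neutral directions. In no model is the violation postponed to order $v^4/f^4$ in all directions.

Second, custodial symmetry explains rows 1--8 but not rows 9 and 10. A custodial subgroup of $G$ must fix the vacuum and rotate the $T_a$ as a triplet, so it lies in the connected normalizer $K$ of $SU(2)_L$. At the origin, the $K$-orbit is tangent to the singlets and normal to the doublets. Following a shortest geodesic of a normal metric to this orbit, we see that every vacuum is $K$-equivalent to some $e^{iX}$ with $X$ in the doublets. In rows 1--8, each factor of $C$ is transitive on the spheres in its own set of doublets. Any $SU(2)_L$ rotation of $X$ can thus be undone by $C$, which is the mechanism of ref.~\cite{Mrazek}.

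In rows 9 and 10, $K\cap H$ is locally $U(2)$ and $SO(4)$, acting on one doublet and on two vectors, respectively. For small $X$, the tubular neighbourhood theorem identifies the stabilizer of the vacuum in $K$ with that of $X$ in $K\cap H$. For generic neutral $X$ this is one-dimensional, so there is no custodial $SO(3)$ in $G$. In particular, $Spin(8)/G_2$ shows the very breaking $SO(4)\to SO(2)$ that afflicts the two-doublet models of ref.~\cite{Moriond}, and yet $\rho=1$ for all values of its three decay constants. In $G_2/SU(3)$, the unbroken group does not even contain $SO(4)$.

Third, the table singles out some known models. For simple $G$, the only safe cosets without singlets are $SO(4k+1)/SO(4k)$ and $Sp(2k+2)/Sp(2)\times Sp(2k)$. So the two pure two-doublet models of refs.~\cite{Mrazek,Bertuzzo} are the only ones. One may also ask for a Wess-Zumino-Witten term coming from a non-zero class in $H^5(G/H,\mathbb{R})$. Rows 3, 6, 7 and 9 have equal ranks and so no odd cohomology. Rows 4, 5 and 10 are $S^7$, $S^{15}$ and $S^7\times S^7$. The cohomology of $E_6/F_4$ is generated in degrees 9 and 17, and that of $SU(2n)/Sp(2n)$ in degrees $5,9,\dots,4n-3$~\cite{MT}. Only $S^5$ and row 2 survive.\footnote{The embedding of $SU(2)_L$ matters. The little Higgs model on $SU(6)/Sp(6)$ uses a different one, along with extra gauge fields, and does have a tree-level shift in $\rho$~\cite{GSW}.} Thus $SO(6)/SO(5)$, chosen in ref.~\cite{Moriond} from three candidates, is the only safe one-doublet coset of any simple group with such a term.

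\section{Adding Composite Leptoquarks}

If the quarks are partially composite, the strong sector carries colour, and some of the PNGBs may be leptoquarks~\cite{LQ,Moriond}. These can be weak triplets, or doublets with other hypercharges, so that eq.~\ref{content} fails. But we only need $\rho=1$ in vacua that preserve colour.

Let $SU(3)_c\subset H$ commute with the electroweak group, and let $Z$ be its connected centralizer in $G$, with complexified algebra $\fz$. Then $\fz=(\fz\cap\h)\oplus(\fz\cap\m)$, and $\fz\cap\m$ is the space of colourless PNGBs.

\begin{result}\label{r3}
Suppose that the colourless PNGBs obey eq.~\ref{content}, the coloured ones being arbitrary. Consider the charge-preserving vacua that can be reached from the origin without breaking colour. Then $\rho=1$ in all of these, for every $q$, if and only if $Z/(Z\cap H)$ has the form given in Result~\ref{r2}, once ideals that act trivially are discarded.
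\end{result}

Indeed, the colour-preserving points connected to the origin form a manifold with tangent space $\fz\cap\m$. The orbit $Z/(Z\cap H)$ is a compact submanifold of the same dimension, so the two coincide. The electroweak generators lie in $\fz\cap\h$, so the mass matrix on this orbit is computed from the restriction of $q$ to $\fz$. That restriction defines a Lagrangian for $Z/(Z\cap H)$, which is normal if $q$ is. Result~\ref{r2} now gives both implications. Note that $Z$ is usually not simple, even when $G$ is, so the general form of Result~\ref{r2} is needed here.

As a first application, take $SU(2N)/Sp(2N)$, the coset of a gauge theory with pseudoreal fermions. Decompose the fundamental under colour as $\bigoplus_RR\otimes V_R$. Locally, and up to a torus, $Z/(Z\cap H)$ is a product. It has a factor $SU(V_R)/Sp(V_R)$ for each real $R$, and a factor $SU(V_R)^2/SU(V_R)$ for each complex pair. If the colourless PNGBs obey eq.~\ref{content}, then $V_R$ consists of weak singlets for complex $R$, and of singlets and at most one doublet for real $R$. Every factor on which $SU(2)_L$ acts is then $S^5$ or belongs to row 2. So all such models have $\rho=1$.

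For example, take $SU(10)/Sp(10)$ with
\begin{equation}
\mathbf{10}=(1,2)_0+(1,1)_{1/2}+(1,1)_{-1/2}+(3,1)_{1/6}+(\overline3,1)_{-1/6}.
\end{equation}
The colourless PNGBs are those of $SO(6)/SO(5)$ and one more singlet. The coloured ones are an octet and four multiplets with leptoquark quantum numbers: $(3,2)_{1/6}$, $(3,1)_{2/3}$ and two copies of $(3,1)_{-1/3}$.

As a second application, suppose that $G$ is simple and that some PNGBs are coloured, but that the only ones charged under $SU(2)_L$ are colourless Higgs doublets. Then eq.~\ref{content} holds for $G/H$ itself. Condition (a) of Result~\ref{r1} involves only colour-preserving vacua, so a model with $\rho=1$ for every $q$ must be in Table~\ref{tab}.

Colour must lie in the part of $\h$ that commutes with $SU(2)_L$ and acts trivially on $W$. This is $\so(n-4k)$ in row 1, $\spl(2n_1-2)$ in row 3, $\su(2)$ in row 6, and zero otherwise. So there are exactly two families of such models: row 1 with $n\geq4k+6$, and row 3 with $n_1\geq4$. The smallest member of the first is the model $SO(11)/SO(10)$ of ref.~\cite{FSV}. The smallest member of the second is $Sp(10)/Sp(8)\times Sp(2)$. It contains one Higgs doublet and two colour triplets, whose hypercharges differ by one.

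\section{Summary}

For cosets made of Higgs doublets and weak singlets, if $\rho=1$ at order $v^2/f^2$ in every neutral direction, then $\rho=1$ to all orders. The cosets for which this needs no tuning are built from three infinite families and seven exceptions. In two of the exceptions, it happens without any custodial subgroup of $G$ surviving in the vacuum. With leptoquarks, the same list governs the colourless part of the coset.

These statements hold at leading order in the Standard Model couplings. Loop corrections to $\rho$, the $Zb\overline b$ coupling and flavour all depend on the fermion representations, and must be checked model by model. A coset outside the list may still be viable if its potential aligns the vacuum, for instance through a discrete symmetry~\cite{Mrazek}. Finally, a colourless multiplet of isospin $j>0$ with a neutral component gives $\rho\neq1$ at lowest order along that direction, unless $j(j+1)=3Y^2$. The cases that I have not treated are therefore those with the higher solutions of this equation, beginning with a septet, or with colourless weak multiplets that have no neutral component.

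\end{document}
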